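\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Iso}{\mathrm{Iso}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\sso}{\mathfrak{so}}
\newcommand{\iso}{\mathfrak{iso}}

\begin{document}

\title[Optimal Trivializations of Flat Homogeneous Spaces]{Optimal Trivializations of Flat Pseudo-Riemannian Homogeneous Spaces}
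\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the Zariski closure of the fundamental group of a complete flat homogeneous manifold $M=\RR^n_s/\Gamma$ of signature $(n-s,s)$, where $s\leq n-s$. Globke proved that $\RR^n$ is a trivial algebraic principal $G$-bundle. We show that a linear subspace $S$ can be taken as cross section. The trivialization $G\times S\to\RR^n$ is then quadratic, and for suitable $S$ its inverse is polynomial of degree at most
\[
1+\min\{\dim G,\ \lfloor s/2\rfloor,\ \lfloor (n-1)/4\rfloor\}.
\]
This bound is optimal in every signature, even if arbitrary algebraic trivializations are allowed. It follows that $M$ is diffeomorphic to the product of a compact nilmanifold and a vector space in such a way that both factor foliations are totally geodesic. We also determine all $M$ with non-degenerate $G$-orbits. Contrary to an earlier assertion, their linear holonomy need not be abelian.
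\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\RR^n_s$ be the pseudo-Euclidean space of signature $(n-s,s)$, where $n\geq1$ and $s\leq n-s$. The complete connected flat homogeneous manifolds of this signature are the quotients $M=\RR^n_s/\Gamma$ by discrete groups of isometries whose centralizer in $\Iso(\RR^n_s)$ is transitive.

Their theory goes back to Wolf \cite{Wolf62,Wolf95,Wolf00}, who showed in particular that $\Gamma$ consists of translations if $s\leq1$ or $n\leq4$. Non-abelian fundamental groups were found by Baues \cite{Baues}, and non-abelian linear holonomy groups by Baues and Globke \cite{BG}; see also \cite{GlobkeHol}. The global structure of $M$ was described by Globke \cite[Theorems 6.2 and 6.3]{Globke}. If $G$ is the real Zariski closure of $\Gamma$ and $k=\dim G$, then $\RR^n$ is isomorphic to $G\times\RR^{n-k}$ as an algebraic principal $G$-bundle, and so $M$ is diffeomorphic to $(\Gamma\backslash G)\times\RR^{n-k}$. The proof combines theorems of Rosenlicht with a vanishing theorem in cohomology. It gives no information on the shape of the cross section or on the degrees of the maps involved.

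In this article we construct a trivialization for which the cross section is a linear subspace, and we find the optimal bound for its degree. The main result, Theorem \ref{thm_main}, provides a linear subspace $S\subseteq\RR^n$ such that the quadratic map $G\times S\to\RR^n$, $(g,y)\mapsto g.y$, has a polynomial inverse of degree at most
\begin{equation}\label{eq_d}
d(n,s,k)=1+\min\Bigl\{k,\ \Bigl\lfloor\frac{s}{2}\Bigr\rfloor,\ \Bigl\lfloor\frac{n-1}{4}\Bigr\rfloor\Bigr\}.
\end{equation}
No assumption is made on the holonomy. By Theorem \ref{thm_sharp}, for all $n,s,k$ there is a space $M$ of signature $(n-s,s)$ with $\dim G\leq k$ for which the invariant polynomials of degree less than $d(n,s,k)$ do not even separate the $G$-orbits. So no other choice of trivialization improves on \eqref{eq_d}.

The main work is done in Section \ref{sec_depth}. There we define a canonical filtration of the Lie algebra of $G$, whose length $r$ we call the \emph{depth}. Theorem \ref{thm_depth} states that
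\[
s\geq 2r\quad\text{and}\quad n\geq 4r+1.
\]
Depth $0$ means that $G$ consists of translations, so the theorem of Wolf mentioned above is the first case of these inequalities.

In Section \ref{sec_classes} two classes of groups $G$ are written down explicitly. The first consists of the groups of depth at most $1$, and it contains all $G$ if $s\leq3$ or $n\leq 8$. The second consists of the groups with non-degenerate orbits, whose study was begun in \cite[Section 5]{Globke}. Example \ref{ex_nonabelian} shows that these can have non-abelian linear holonomy, which corrects the last assertion of \cite[Proposition 5.1]{Globke}.

The trivialization is constructed in Section \ref{sec_bundle} by solving one block of equations for each step of the filtration. Successive elimination of this kind is classical for unipotent groups. It underlies the Chevalley--Rosenlicht theorem and Puk\'anszky's cross sections for the layers of a unipotent representation (see \cite[Section 3.1]{CG}), and the bare existence of an affine cross section could also be derived from that theory. The filtration by depth, its relation to the signature and the resulting sharp degree bound are, to our knowledge, new.

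In Appendix \ref{sec_appendix} we show that the smooth product decomposition of $M$ holds without homogeneity, provided the deck transformations have constant displacement.

\section{Prerequisites on Wolf Groups}\label{sec_prelim}

We write $V=\RR^n_s$ and denote its scalar product by $\langle\cdot,\cdot\rangle$. The number $s$ is the maximal dimension of a totally isotropic subspace of $V$. An element of the Lie algebra $\iso(V)$ is a pair $X=(A_X,v_X)$ with $A_X\in\sso(V)$ and $v_X\in V$. We regard it both as the vector field $X(q)=A_Xq+v_X$ and as a matrix of size $n+1$, so that
\[
XY=(A_XA_Y,\,A_Xv_Y).
\]
As $A_X$ is skew, its rank is even and $\ker A_X=(\im A_X)^\perp$. An element $(B,w)\in\iso(V)$ commutes with $X$ if and only if
\begin{equation}\label{eq_commute}
BA_X=A_XB\quad\text{and}\quad Bv_X=A_Xw.
\end{equation}

\subsection{Wolf Groups}

Following \cite{Globke}, a \emph{Wolf group} is a subgroup of $\Iso(V)$ whose centralizer in $\Iso(V)$ is transitive on $V$. A flat manifold $V/\Gamma$ is homogeneous precisely if $\Gamma$ is a Wolf group \cite[Theorem 2.4.17]{WolfBook}. The real Zariski closure $G$ of $\Gamma$ has the same centralizer, so it is an \emph{algebraic} Wolf group. The facts we need about such groups are due to Wolf \cite[Section 3.7]{WolfBook}, apart from properness, which is from \cite[Section 7]{BG}. They are collected in \cite[Sections 3 and 4]{Globke}.

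\begin{lem}\label{lem_wolf}
An algebraic Wolf group $G$ is unipotent and at most $2$-step nilpotent, and it acts freely and properly on $V$. If $\frg$ is its Lie algebra, then $G=I+\frg$, and for all $X,Y\in\frg$,
\[
X^2=0,\qquad XY=-YX=\tfrac12[X,Y]\in\frg.
\]
In particular, $\im A_X$ is totally isotropic and orthogonal to $v_X$.
\end{lem}

The orbit of $q$ is therefore the affine subspace $q+\{X(q)\mid X\in\frg\}$, and freeness means that
\begin{equation}\label{eq_free}
v_X\notin\im A_X\quad\text{for all non-zero }X\in\frg.
\end{equation}
Degrees of polynomial maps to or from $G$ refer to linear coordinates on $\frg$, that is, to exponential coordinates.

A discrete subgroup $\Gamma$ of a real unipotent algebraic group $G$ is Zariski dense if and only if it is cocompact, and in this case $\rk\Gamma=\dim G$ (Raghunathan \cite[Theorems 2.1 and 2.10]{Ragh}).

\begin{remark}\label{rem_criterion}
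Let $\frg\subseteq\iso(V)$ be a subalgebra with $X^2=0$ for all $X\in\frg$. Then $G=\exp(\frg)=I+\frg$ is an algebraic group. It is a Wolf group as soon as the elements of $\iso(V)$ commuting with $\frg$ span the tangent space at every point. Indeed, all orbits of the centralizer are then open, and $V$ is connected.
\end{remark}

\subsection{The Centralizer}

Let $G$ be an algebraic Wolf group. The unipotent radical $U$ of its centralizer is again transitive on $V$, because a reductive group of affine maps has a fixed point (\cite[Lemma 2.2]{Baues}, \cite[Proposition 6.4]{Globke}). Let $\fru$ be the Lie algebra of $U$. For a subset $W\subseteq V$ put
\[
\fru W=\mathrm{span}\{Bx\mid (B,w)\in\fru,\ x\in W\}.
\]
Only the linear parts of $\fru$ enter this definition. A subspace $W$ is called \emph{invariant} if $\fru W\subseteq W$.

\begin{lem}\label{lem_u}\
\begin{enumerate}
\item[(a)] For $X\in\frg$, the subspace $\im A_X$ is invariant, and $\fru v_X=\im A_X$.
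\item[(b)] If $W'\subseteq W$ are invariant subspaces with $W=W'+\fru W$, then $W'=W$. In particular, $\fru W\neq W$ unless $W=0$.
\end{enumerate}
\end{lem}
\begin{proof}
By transitivity, every $w\in V$ is the translation part of some $(B,w)\in\fru$. So (a) follows from \eqref{eq_commute}. Part (b) is Nakayama's lemma: the linear parts of $\fru$ are simultaneously strictly triangular, so iteration gives $W=W'+\fru^nW=W'$.
\end{proof}

\section{The Depth of a Wolf Group}\label{sec_depth}

Let $G$ be an algebraic Wolf group with Lie algebra $\frg$, and let $\fru$ be as above. For the sake of induction we consider arbitrary linear subspaces of $\frg$, while $\fru$ stays fixed.

\begin{defn}\label{def_depth}
For a linear subspace $\frh\subseteq\frg$ let $D(\frh)=\sum_{X\in\frh}\im A_X$, and define
\[
\frh_0=\frh,\qquad \frh_{i+1}=\{X\in\frh_i\mid v_X\in D(\frh_i)\}.
\]
The \emph{depth} of $\frh$ is the least $r\geq0$ with $D(\frh_r)=0$. The depth of $G$ is that of $\frg$, and we abbreviate $D_i=D(\frg_i)$.
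\end{defn}

The filtration does not depend on the origin, since $X(q)\equiv v_X$ modulo $D(\frh_i)$ for $X\in\frh_i$. The space $D_0$ and its radical $D_0\cap D_0^\perp$ are the subspaces used by Wolf and by Baues and Globke \cite{BG} to put the holonomy into block form.

\begin{lem}\label{lem_filtration}
The spaces $D(\frh_i)$ are invariant, and $D(\frh_{i+1})\subseteq\fru D(\frh_i)$. The depth $r$ of $\frh$ is finite, with
\[
r\leq\dim\{A_X\mid X\in\frh\}\leq\dim\frh.
\]
Moreover, $\frh_i$ has depth $r-i$ for $i\leq r$, and $\frh_{r+1}=0$.
\end{lem}
\begin{proof}
By Lemma \ref{lem_u}(a), $D(\frh_i)$ is invariant, and $\im A_X=\fru v_X\subseteq\fru D(\frh_i)$ for $X\in\frh_{i+1}$. By Lemma \ref{lem_u}(b), the spaces $D(\frh_i)$ decrease strictly until they vanish. Then so do the spaces $\{A_X\mid X\in\frh_i\}$, which bounds $r$. The depth of $\frh_i$ is clear from the definition, and $X\in\frh_{r+1}$ has $A_X=0$ and $v_X=0$.
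\end{proof}

This only gives $\dim D(\frh)\geq r$. The fact that skew maps have even rank doubles the estimate.

\begin{lem}\label{lem_parity}
Let $\frh\subseteq\frg$ be a subspace of depth $r$ and let $D=D(\frh)$.
\begin{enumerate}
\item[(a)] $\dim D\geq2r$.
\item[(b)] If $\dim D=2r$ and $\dim D/\fru D\geq2$, then $\dim D/\fru D=2$, and $D$ has a hyperplane $H\supseteq\fru D$ such that every invariant subspace of even dimension contained in $H$ is contained in $\fru D$.
\item[(c)] If $\dim D=2r$, then $D=\im A_X$ for some $X\in\frh$.
\end{enumerate}
\end{lem}
\begin{proof}
We prove the three statements together by induction on $r$. For $r=0$ we have $D=0$ and there is nothing to show. Let $r\geq1$ and $D'=D(\frh_1)$. By Lemma \ref{lem_filtration} and the induction hypothesis,
\[
D'\subseteq\fru D\subsetneq D,\qquad\dim D'\geq2r-2.
\]

Suppose first that $\dim D/\fru D=1$. There is $X\in\frh$ with $\im A_X\not\subseteq\fru D$, and $\im A_X=D$ by Lemma \ref{lem_u}(b). So $\dim D$ is even and larger than $2r-2$. This proves (a) and (c), and (b) is vacuous.

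Now suppose that $\dim D/\fru D\geq2$. Then (a) is clear, and we may assume $\dim D=2r$. This forces $\fru D=D'$ and $\dim D'=2r-2$. We claim that there is a hyperplane $H$ of $D$ with
\[
D'\subseteq H\quad\text{and}\quad\fru H=D'.
\]
If $r=1$, any line in $D$ will do. If $r\geq2$, statement (c) for $\frh_1$ gives $Y\in\frh_1$ with $\fru v_Y=\im A_Y=D'$. Here $v_Y\in D$ by the definition of $\frh_1$, and $v_Y\notin D'$ because $\fru D'\neq D'$. So we can take $H=D'+\RR v_Y$. By Lemma \ref{lem_u}(b), an invariant subspace of $H$ which is not contained in $D'$ equals $H$, and thus has odd dimension $2r-1$. This proves (b).

For (c), choose a basis $\lambda,\mu$ of the space of linear forms on $D$ vanishing on $D'$, such that $\ker\lambda=H$. Assume that the linear forms $\lambda A_X$ and $\mu A_X$ on $V$ are linearly dependent for every $X\in\frh$. If $\lambda A_X=0$, then $\im A_X\subseteq H$, and so $\mu A_X=0$ by (b). Hence $\lambda A_X\mapsto\mu A_X$ is a well-defined linear map on a subspace of $V^*$, and it sends each element to a multiple of itself. It is therefore multiplication by a scalar $c$. Then $\mu-c\lambda$ vanishes on all $\im A_X$, hence on $D$, which is absurd. So $\lambda A_X$ and $\mu A_X$ are independent for some $X\in\frh$. This means $\im A_X+\fru D=D$, and Lemma \ref{lem_u}(b) gives $\im A_X=D$.
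\end{proof}

If the linear holonomy is abelian, then $D_0$ is totally isotropic, and (a) already shows $s\geq2r$. In general we have to account for the non-degenerate part of $D_0$. This is done by applying the lemma to a subspace of $[\frg,\frg]$.

\begin{lem}\label{lem_product}
Let $Z\in\frg$ and $b\geq1$. If $A_ZD_{b-1}\neq0$, then $\dim A_ZD_0\geq2b$.
\end{lem}
\begin{proof}
By Lemma \ref{lem_wolf}, $\frh=Z\frg=\{ZX\mid X\in\frg\}$ is a subspace of $\frg$, and $D(Z\frg_i)=A_ZD_i$. We show by induction that $Z\frg_i\subseteq\frh_i$. If this holds for $i$ and if $X\in\frg_{i+1}$, then $ZX\in\frh_i$ and
\[
v_{ZX}=A_Zv_X\in A_ZD_i=D(Z\frg_i)\subseteq D(\frh_i),
\]
so that $ZX\in\frh_{i+1}$. It follows that $D(\frh_{b-1})\supseteq A_ZD_{b-1}\neq0$. So $\frh$ has depth at least $b$, and Lemma \ref{lem_parity}(a) applies to $D(\frh)=A_ZD_0$.
\end{proof}

\begin{thm}\label{thm_depth}
If $G\subseteq\Iso(\RR^n_s)$ is an algebraic Wolf group of depth $r$, then
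\[
s\geq2r\quad\text{and}\quad n\geq4r+1.
\]
\end{thm}
\begin{proof}
We may assume $r\geq1$. Let $b\leq r$ be the least index with $D_b\perp D_0$, and let $N=D_0\cap D_0^\perp$. Then $D_b\subseteq N$, and Lemma \ref{lem_parity}(a) for $\frg_b$ gives
\begin{equation}\label{eq_N}
\dim N\geq\dim D_b\geq2(r-b).
\end{equation}

\emph{Step 1: $s\geq2r$ and $n\geq4r$.}
We claim that the non-degenerate space $D_0/N$ has a totally isotropic subspace of dimension $2b$. This is trivial for $b=0$. If $b\geq1$, then $D_{b-1}\not\perp\im A_Z$ for some $Z\in\frg$, that is, $A_ZD_{b-1}\neq0$. Consider the bilinear form
\[
V\times D_0\to\RR,\qquad (x,y)\mapsto\langle A_Zx,y\rangle=-\langle x,A_Zy\rangle.
\]
Computing its rank from the left and from the right, and using Lemma \ref{lem_product}, we find
\[
\dim\,(\im A_Z+N)/N=\dim A_ZD_0\geq2b.
\]
As $\im A_Z$ is totally isotropic, the claim follows. The preimage in $D_0$ of a totally isotropic subspace of $D_0/N$ is totally isotropic, so $s\geq2b+\dim N\geq2r$. The claim also gives $\dim D_0/N\geq4b$, whence
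\begin{equation}\label{eq_n}
n=\dim D_0/N+\dim N+\dim D_0^\perp\geq4b+2\dim N\geq4r.
\end{equation}

From now on assume $n=4r$. Then equality holds throughout \eqref{eq_N} and \eqref{eq_n}:
\begin{equation}\label{eq_equality}
D_0^\perp=N=D_b,\qquad\dim N=2(r-b),\qquad\dim D_0/N=4b.
\end{equation}

\emph{Step 2: $b=0$ is impossible.}
In this case $D_0=D_0^\perp$ has dimension $2r$. By Lemma \ref{lem_parity}(c), $D_0=\im A_X$ for some $X\neq0$. Then $v_X\in(\im A_X)^\perp=\im A_X$, contradicting \eqref{eq_free}.

\emph{Step 3: $b\geq1$ is impossible.}
For $X\in\frg$, $y\in N$ and $(B,w)\in\fru$ we have
\[
\langle v_X,By\rangle=-\langle Bv_X,y\rangle=-\langle A_Xw,y\rangle=0,
\]
so $v_X\perp\fru N$. Since $N^\perp=D_0$, we have $v_X\perp N$ if and only if $X\in\frg_1$. Thus $X\mapsto\langle v_X,\cdot\rangle$ induces an injective linear map
\begin{equation}\label{eq_injection}
\frg/\frg_1\to(N/\fru N)^*.
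\end{equation}
If $X_1,\ldots,X_l$ is a basis of $\frg$ modulo $\frg_1$, then $D_0=\sum_j\im A_{X_j}+D_1$. As $D_1\subseteq\fru D_0$, Lemma \ref{lem_u}(b) gives $D_0=\sum_j\im A_{X_j}$. Since $b\geq1$, the space $D_0$ is not totally isotropic, so $l\geq2$. By \eqref{eq_equality} and \eqref{eq_injection}, Lemma \ref{lem_parity}(b) now applies to $\frh=\frg_b$, for which $D(\frh)=N$. It shows that $l=2$ and that \eqref{eq_injection} is bijective. Let $H\subset N$ be the hyperplane it provides. We can choose a basis $X,Y$ of $\frg$ modulo $\frg_1$ such that
\[
N\cap v_X^\perp=H.
\]

We have $D_0=\im A_X+\im A_Y$. The images of the two summands in the non-degenerate space $D_0/N$ of dimension $4b$ are totally isotropic and span it. So both have dimension $2b$, and their sum is direct. Consequently
\[
N=N_X+N_Y,\quad\text{where }N_X=N\cap\im A_X,\quad N_Y=N\cap\im A_Y.
\]
The subspace $N_X$ is invariant, and its dimension $\rk A_X-2b$ is even. It is orthogonal to $v_X$, so it lies in $H$, and therefore in $\fru N$. Hence $N=\fru N+N_Y$ is orthogonal to $v_Y$. This means $Y\in\frg_1$, a contradiction.
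\end{proof}

Both inequalities are equalities for the groups in Section \ref{sec_sharp}.

\section{Two Classes of Wolf Groups}\label{sec_classes}

The results of this section are not needed for the proofs in Section \ref{sec_bundle}.

\subsection{Groups of Depth One}

Groups of the following shape go back to Wolf \cite{Wolf62,Wolf95}, and for $s=2$ the description is in Globke \cite[Section 4]{GlobkeHol}. Theorem \ref{thm_depth} tells us in which signatures there are no others.

\begin{prop}\label{prop_depth1}
Let $D\subseteq V$ be a totally isotropic subspace, $T\subseteq V$ a subspace, and $T\to\sso(V)$, $v\mapsto A_v$, a linear map which vanishes on $T\cap D$ and satisfies
\[
\im A_v\subseteq D,\qquad A_vv=0,\qquad A_vT\subseteq T
\]
for all $v\in T$. Then $\{(I+A_v,v)\mid v\in T\}$ is an algebraic Wolf group of depth at most $1$. Every algebraic Wolf group of depth at most $1$ is of this form.
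\end{prop}
\begin{proof}
Let $G$ have depth at most $1$. For $X,Y\in\frg$ the product $XY$ lies in $\frg_1$, so $A_XA_Y=0$ and $D=D_0$ is totally isotropic. By \eqref{eq_free}, $X\mapsto v_X$ identifies $\frg$ with a subspace $T$ of $V$. The map $v_X\mapsto A_X$ vanishes on $T\cap D$ because $D_1=0$, and the other conditions follow from Lemma \ref{lem_wolf}.

Conversely, let $\frg=\{(A_v,v)\mid v\in T\}$. Every $A_v$ vanishes on $D^\perp\supseteq D$. So $(A_v,v)(A_{v'},v')=(0,A_vv')$, which belongs to $\frg$ since $A_vv'\in T\cap D$. Thus $\frg$ is a subalgebra. Its elements satisfy $X^2=0$ and $\im A_X\subseteq D$, and $A_X=0$ for $X$ in $\frk=\{X\in\frg\mid v_X\in D\}$. These properties are not affected by a change of origin, and we use no others. So it suffices to verify the criterion of Remark \ref{rem_criterion} at the origin.

Let $X_i=(A_i,v_i)$ be a basis of $\frg$ modulo $\frk$. The $v_i$ are independent modulo $D$, so there are $f_i\in D^\perp$ with $\langle f_i,v_j\rangle=\delta_{ij}$. Given $w\in V$, put $a_i=A_iw\in D$. The numbers $c_{ij}=\langle a_i,v_j\rangle=-\langle w,A_iv_j\rangle$ satisfy $c_{ij}=-c_{ji}$. Hence
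\[
Bx=\sum_i\bigl(\langle f_i,x\rangle a_i-\langle a_i,x\rangle f_i\bigr)+\sum_{i,j}c_{ij}\langle f_j,x\rangle f_i
\]
defines a skew map. It satisfies $\im B\subseteq D^\perp$, $BD=0$ and $Bv_j=a_j$. So $(B,w)$ fulfils \eqref{eq_commute} for all $X\in\frg$. Finally $\frg_1\subseteq\frk$, so the depth is at most $1$.
\end{proof}

\begin{cor}
If $s\leq3$ or $n\leq8$, the complete connected flat homogeneous manifolds of signature $(n-s,s)$ are precisely the quotients of $\RR^n_s$ by discrete subgroups of the groups in Proposition \ref{prop_depth1}.
\end{cor}
\begin{proof}
By Theorem \ref{thm_depth}, depth at least $2$ requires $s\geq4$ and $n\geq9$.
\end{proof}

In all remaining signatures, Section \ref{sec_sharp} provides examples of depth $2$.

\subsection{Groups with Non-Degenerate Orbits}

Consider triples $(\frn,W,\rho)$, where $\frn$ is an at most $2$-step nilpotent Lie algebra with a non-degenerate invariant scalar product, $W$ is a pseudo-Euclidean space, and $\rho:\frn\to\sso(W)$ is a representation with $\rho(X)^2=0$ for all $X\in\frn$. On the orthogonal sum $\frn\oplus W$ define
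\begin{equation}\label{eq_triple}
\hat X=\bigl(\tfrac12\ad X\oplus\rho(X),\ (X,0)\bigr)\in\iso(\frn\oplus W),\qquad X\in\frn.
\end{equation}
For $W=0$ this is the description of the compact spaces due to Baues \cite{Baues}; see also \cite[Section 3]{BG}.

\begin{thm}\label{thm_nondeg}
For every such triple, $G=\{I+\hat X\mid X\in\frn\}$ is an algebraic Wolf group with non-degenerate orbits. Up to isometry, every algebraic Wolf group with non-degenerate orbits arises in this way.
\end{thm}
\begin{proof}
Let $G$ have non-degenerate orbits, and identify $\frn=\frg$ with the orbit $T=\{v_X\mid X\in\frg\}$ of the origin. By Lemma \ref{lem_wolf}, $A_Xv_Y=\frac12v_{[X,Y]}$. So $A_X$ preserves $T$ and acts on it as $\frac12\ad X$. As $A_X$ is skew, the scalar product on $\frn$ is invariant, and $W=T^\perp$ is preserved as well. With $\rho(X)=A_X|_W$ we obtain \eqref{eq_triple}.

Conversely, for a given triple the map $X\mapsto\hat X$ is an injective homomorphism with $\hat X^2=0$. We exhibit two families of elements of $\iso(\frn\oplus W)$ satisfying \eqref{eq_commute} for all $\hat X$. The first is
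\[
\bigl(-\tfrac12\ad Y\oplus0,\ (Y,0)\bigr),\qquad Y\in\frn.
\]
For the second, let $w\in W$ and define $C_w:\frn\to W$ by $C_wY=\rho(Y)w$. Polarizing $\rho(X)^2=0$ gives $\rho(X)\rho(Y)=\frac12\rho([X,Y])$, that is, $\rho(X)C_w=\frac12C_w\ad X$. By this identity and its adjoint, the skew map
\[
B_w(Z,u)=(-C_w^*u,\ C_wZ)
\]
commutes with the linear part of $\hat X$. Also $B_w(X,0)=(0,\rho(X)w)$. So $(B_w,(0,w))$ commutes with $\hat X$.

At a point $(Z,u)$, the first family takes the values $((I+\frac12\ad Z)Y,0)$, which fill $\frn$. The values of the second have $W$-components $(I+\rho(Z))w$, which fill $W$. By Remark \ref{rem_criterion}, $G$ is a Wolf group. The centralizer permutes the $G$-orbits transitively, so they are all isometric to the orbit $\frn$ of the origin.
\end{proof}

If $\Gamma$ is a lattice in $G$, the manifold $(\frn\oplus W)/\Gamma$ is thus the total space of a flat pseudo-Euclidean vector bundle with fiber $W$ over the compact flat homogeneous space $\Gamma\backslash G$. Its linear holonomy is abelian if and only if $\rho([\frn,\frn])=0$.

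\begin{example}\label{ex_nonabelian}
Let $\frn$ be the butterfly algebra of \cite[Section 5]{Globke}. It has a basis $e_1,e_2,e_3,f_1,f_2,f_3$, where the $f_i$ are central and
\[
[e_1,e_2]=f_3,\qquad[e_2,e_3]=f_1,\qquad[e_3,e_1]=f_2.
\]
The only non-zero scalar products of basis vectors are $\langle e_i,f_i\rangle=1$. Let $E$ be the exterior algebra on two generators $\epsilon_1,\epsilon_2$. Let $e_1,e_2,f_3$ act on $E$ as left multiplication by $\epsilon_1,\epsilon_2,2\epsilon_1\epsilon_2$, and let the other basis vectors act as zero. This is a representation $\rho_0$ with $\rho_0(X)^2=0$ for all $X$. Put $W=E\oplus E^*$, with its natural scalar product of signature $(4,4)$, and $\rho=\rho_0\oplus(-\rho_0^\top)$.

As the structure constants are rational, $G$ has a lattice $\Gamma$ \cite[Theorem 2.12]{Ragh}. Then $\RR^{14}_7/\Gamma$ is a complete flat homogeneous space with non-degenerate orbits. Its linear holonomy is not abelian, because $\rho(f_3)\neq0$.
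\end{example}

\begin{remark}
According to \cite[Proposition 5.1]{Globke}, non-degenerate orbits force the linear holonomy of $M$ to be abelian. The argument given there applies to the holonomy of the compact fiber $\Gamma\backslash G$, but it does not control the action on the normal space $W$.
\end{remark}

\section{An Optimal Trivialization}\label{sec_bundle}

\subsection{The Linear Cross Section}

Recall the number $d(n,s,k)$ from \eqref{eq_d}.

\begin{thm}\label{thm_main}
Let $G\subseteq\Iso(\RR^n_s)$ be an algebraic Wolf group of dimension $k$ and depth $r$. There is a linear subspace $S\subseteq\RR^n$ of dimension $n-k$ such that
\[
\Phi:G\times S\to\RR^n,\qquad(g,y)\mapsto g.y
\]
is a $G$-equivariant isomorphism of affine varieties, with
\[
\deg\Phi\leq2\quad\text{and}\quad\deg\Phi^{-1}\leq r+1\leq d(n,s,k).
\]
In particular, the $G$-invariant polynomials on $\RR^n$ form a polynomial ring in $n-k$ generators of degree at most $d(n,s,k)$.
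\end{thm}
\begin{proof}
The inequality $r+1\leq d(n,s,k)$ follows from Lemma \ref{lem_filtration} and Theorem \ref{thm_depth}.

Choose vector space complements $\frg_i=\frm_i\oplus\frg_{i+1}$, so that $\frg=\frm_0\oplus\ldots\oplus\frm_r$. By the definition of $\frg_{i+1}$, the map $\frm_i\to V/D_i$, $X\mapsto v_X+D_i$, is injective. So there are linear maps $\varphi_i:V\to\frm_i$ with
\[
\varphi_i(D_i)=0\quad\text{and}\quad\varphi_i(v_X)=X\ \text{ for }X\in\frm_i.
\]
Let $q\in V$. If $X\in\frm_i$, then $A_Xq\in D_i$, and so $\varphi_i(X(q))=X$. If $X\in\frg_{i+1}$, then $X(q)\in D_i$, and so $\varphi_i(X(q))=0$. For $X=X_0+\ldots+X_r$ with $X_j\in\frm_j$ this gives
\begin{equation}\label{eq_triangular}
\varphi_i(X(q))=X_i+\sum_{j<i}\varphi_i(X_j(q)).
\end{equation}
Taking $q=0$, we see that $(\varphi_0,\ldots,\varphi_r):V\to\frg$ is surjective. Let $S$ be its kernel, which has dimension $n-k$. The map $\Phi(I+X,y)=y+A_Xy+v_X$ is equivariant and has degree at most $2$.

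The inverse of $I+X$ is $I-X$. So $q\in(I+X).S$ if and only if $q-X(q)\in S$. By \eqref{eq_triangular}, this is equivalent to
\begin{equation}\label{eq_recursion}
X_i=\varphi_i\Bigl(q-\sum_{j<i}(A_{X_j}q+v_{X_j})\Bigr),\qquad i=0,\ldots,r.
\end{equation}
These equations determine $X_0,\ldots,X_r$ successively and uniquely, so $\Phi$ is bijective. By induction, $X_i$ is a polynomial in $q$ of degree at most $i+1$. The inverse map is $\Phi^{-1}(q)=(I+X,\pi(q))$, where
\[
\pi(q)=q-\sum_{i=0}^{r}v_{X_i}-\sum_{i=0}^{r-1}A_{X_i}q.
\]
The term $A_{X_r}q$ is absent because $D_r=0$. So both $X$ and $\pi(q)$ have degree at most $r+1$ in $q$.

Finally, a polynomial $f$ is $G$-invariant if and only if $f=(f|_S)\circ\pi$. As $\pi$ is surjective onto $S$, its $n-k$ components are algebraically independent generators of the ring of invariants.
\end{proof}

Dividing by $\Gamma$ gives the geometric form of the theorem.

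\begin{thm}\label{thm_manifold}
Let $M=\RR^n_s/\Gamma$ be a complete flat homogeneous manifold, $G$ the real Zariski closure of $\Gamma$ and $k=\rk\Gamma$. Then $\Gamma\backslash G$ is compact, and there is a diffeomorphism
\[
(\Gamma\backslash G)\times\RR^{n-k}\to M
\]
which maps all $(\Gamma\backslash G)\times\{y\}$ and all $\{\Gamma g\}\times\RR^{n-k}$ onto totally geodesic submanifolds. In the affine charts of $M$, the projection $M\to\RR^{n-k}$ is polynomial of degree at most $d(n,s,k)$.
\end{thm}
\begin{proof}
The map $\Phi$ descends to the quotients by $\Gamma$. The submanifolds in question are the images of the affine subspaces $G.y$ and $g.S$, and the projection is induced by $\pi$.
\end{proof}

\subsection{Sharpness}\label{sec_sharp}

\begin{thm}\label{thm_sharp}
Let $n\geq1$, $0\leq s\leq n-s$ and $k\geq0$. There is a complete flat homogeneous manifold $\RR^n_s/\Gamma$, with $\Gamma$ free abelian of rank at most $k$, such that the orbits of the Zariski closure $G$ of $\Gamma$ are not separated by the $G$-invariant polynomials of degree less than $d(n,s,k)$. In particular, every equivariant polynomial isomorphism $\RR^n\to G\times\RR^{n-\dim G}$ has degree at least $d(n,s,k)$.
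\end{thm}

For the proof we construct a group of dimension $r$ in signature $(2r+1,2r)$, for any $r\geq1$. Let
\[
R=\RR[t]/(t^{r+1}),\qquad\bar R=R/t^rR.
\]
For $w\in R$ let $w_0$ be its constant term and $\tau(w)$ its coefficient of $t^r$. The product of $x\in tR$ and $z\in\bar R$ is a well-defined element of $R$, and $(x,z)\mapsto\tau(xz)$ is a perfect pairing between these two $r$-dimensional spaces. So the quadratic form
\[
Q(x,y,z,w)=\tau(xz)-\tau\bigl((w-w_0)y\bigr)+w_0^2
\]
on $V=tR\oplus\bar R\oplus\bar R\oplus R$ has signature $(2r+1,2r)$. In the formulas below, the second and third components are read in $\bar R$. For $a\in R$ define $X_a=(A_a,v_a)$ by
\[
A_a(x,y,z,w)=(0,0,ay,ax),\qquad v_a=(0,0,0,a).
\]
A linear map $A$ is skew if and only if $\mathrm{d}Q_q(Aq)=0$ for all $q$. For $A_a$ this expression is $\tau(xay)-\tau(axy)=0$. Moreover $X_aX_{a'}=0$ for all $a,a'$. Hence
\[
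G_r=\{I+X_a\mid a\in R,\ \tau(a)=0\}
\]
is an algebraic subgroup of $\Iso(V)$ isomorphic to $\RR^r$.

\begin{lem}\label{lem_example_wolf}
$G_r$ is a Wolf group.
\end{lem}
\begin{proof}
For $p=(u,c,z',w')\in V$ define a linear map $B_p$ by
\[
B_p(x,y,z,w)=\bigl(ux,\ cx-uy,\ cw-uz,\ uw+\tfrac12\tau(uy-cx)\bigr).
\]
Note that $uw\in tR$. At $q=(x,y,z,w)$, the three terms of $Q$ have the following derivatives in the direction $B_pq$:
\[
\tau(cxw),\qquad-\tau(cxw)-w_0\tau(uy-cx),\qquad w_0\tau(uy-cx).
\]
Their sum is zero, so $B_p$ is skew. Further,
\[
B_pA_aq=(0,0,a(cx-uy),aux)=A_aB_pq,\qquad B_pv_a=(0,0,ac,au)=A_ap.
\]
So $(B_p,p)$ commutes with all $X_a$. Its value at $q$ has the form
\[
\bigl(u(1+x),\ c(1+x)-uy,\ z'+\ldots,\ w'+\ldots\bigr),
\]
where the omitted terms do not involve $z'$ and $w'$. As $1+x$ is a unit of $R$, every vector of $V$ is obtained for a suitable $p$. Now apply Remark \ref{rem_criterion}.
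\end{proof}

\begin{lem}\label{lem_example_degree}
The points $0$ and $(0,0,0,t^r)$ lie in different $G_r$-orbits, but every $G_r$-invariant polynomial of degree at most $r$ takes the same value at both.
\end{lem}
\begin{proof}
The action is given by
\[
(I+X_a).(x,y,z,w)=(x,\,y,\,z+ay,\,w+a(1+x)).
\]
The orbit of $0$ is $\{(0,0,0,a)\mid\tau(a)=0\}$, which proves the first claim.

For $\lambda,\mu\in\RR$ let $a=\mu(1+\lambda t+\ldots+\lambda^{r-1}t^{r-1})$. Then $\tau(a)=0$ and $a(1-\lambda t)=\mu-\mu\lambda^rt^r$, so
\[
(I+X_a).(-\lambda t,0,0,\mu\lambda^rt^r)=(-\lambda t,0,0,\mu).
\]
Let $f$ be an invariant polynomial of degree at most $r$, and write $f(-\lambda t,0,0,\nu t^r)=\sum_jf_j(\lambda)\nu^j$ with polynomials $f_j$. By invariance,
\[
\sum_jf_j(\lambda)\lambda^{rj}\mu^j=f(-\lambda t,0,0,\mu).
\]
The right hand side has total degree at most $r$ in $(\lambda,\mu)$. Therefore $f_j=0$ for all $j\geq1$, and $f(0,0,0,t^r)=f_0(0)=f(0)$.
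\end{proof}

By Theorem \ref{thm_main} and Lemma \ref{lem_filtration}, it follows that $G_r$ has depth exactly $r$.

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
Let $r=d(n,s,k)-1$. If $r=0$, take the trivial group. Otherwise $s\geq2r$ and $n-s\geq n/2>2r$. So $\RR^n_s$ is the orthogonal sum of the space $V$ above and a pseudo-Euclidean space $V'$. Let $G=G_r$ act trivially on $V'$. It remains a Wolf group, as it commutes with the translations along $V'$. A lattice $\Gamma\cong\ZZ^r$ in $G$ has rank $r\leq k$ and Zariski closure $G$. It acts freely and properly discontinuously, and its quotient is homogeneous. Restricting invariants to $V$ and applying Lemma \ref{lem_example_degree} proves the first assertion. The second follows, because the last $n-\dim G$ components of an equivariant isomorphism are invariants which separate the orbits.
\end{proof}

\appendix
\section{Quotients by Isometries of Constant Displacement}\label{sec_appendix}

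An isometry $\gamma=(I+A,v)$ of $\RR^n_s$ has \emph{constant displacement} if $\langle\gamma.q-q,\gamma.q-q\rangle$ does not depend on $q$, that is, if $A^*A=0$ and $A^*v=0$. Since $(I+A)^*(I+A)=I$, this implies $A^*=-A$, and hence $(\gamma-I)^2=0$ as a matrix of size $n+1$. All elements of a Wolf group have constant displacement. We show that this property suffices for the product decomposition in \cite[Theorem 6.3]{Globke}.

The proof represents each orbit by its point nearest to the origin, a device from the theory of fibrations by affine subspaces (see Harrison \cite[Lemma 3.1]{Harrison}). For related results on quotients and slices of free affine unipotent actions on $\CC^n$, see P\"uttmann \cite{Puettmann}.

\begin{thm}\label{thm_smooth}
Let $\Gamma$ be a group of affine transformations acting properly discontinuously on $\RR^n$, with $(\gamma-I)^2=0$ for all $\gamma\in\Gamma$. Let $G$ be its real Zariski closure and $k=\dim G$. Then $\RR^n$ is $G$-equivariantly diffeomorphic to $G\times\RR^{n-k}$. Consequently $\RR^n/\Gamma$ is diffeomorphic to the product of the compact nilmanifold $\Gamma\backslash G$ and $\RR^{n-k}$.
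\end{thm}
\begin{proof}
The identity $(g-I)^2=0$ extends to $G$. So $G$ is unipotent, $G=I+\frg$, and $XY=\frac12[X,Y]\in\frg$ for all $X,Y\in\frg$. As $\Gamma$ is cocompact in $G$, the action of $G$ is proper. It is then free, since $G$ has no non-trivial compact subgroups. The orbit of $q$ is the affine subspace through $q$ with direction $T_q=\{X(q)\mid X\in\frg\}$.

Let a dot denote the Euclidean scalar product of $\RR^n$, and define
\[
F:\RR^n\to\frg^*,\qquad F(q)(X)=q\cdot X(q).
\]
The closed set $\Sigma=F^{-1}(0)$ meets each orbit in exactly one point, the one nearest to the origin. For $q\in\Sigma$ and $X,Y\in\frg$,
\[
\mathrm{d}F_q(Y(q))(X)=Y(q)\cdot X(q)+q\cdot(XY)(q)=Y(q)\cdot X(q).
\]
By freeness, $\mathrm{d}F_q$ maps $T_q$ isomorphically onto $\frg^*$. So $\Sigma$ is a submanifold of dimension $n-k$ transverse to the orbits, and the bijection $G\times\Sigma\to\RR^n$ given by the action is a diffeomorphism.

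The function $q\mapsto q\cdot q$ is proper on $\Sigma$. A critical point $q$ is orthogonal to both $T_q$ and the tangent space of $\Sigma$, so $q=0$. This point is a non-degenerate minimum. By the Morse lemma and the gradient flow \cite[\S\S2--3]{Milnor}, $\Sigma$ is diffeomorphic to $\RR^{n-k}$.
\end{proof}

\begin{example}
Constant displacement is strictly weaker than homogeneity. In $\RR^7_3$ let $e_1,e_2,e_3$ be a basis of a totally isotropic subspace, and let $e_4$ be a unit vector orthogonal to it. Write $(a\wedge b)x=\langle b,x\rangle a-\langle a,x\rangle b$ and put
\[
X_1=(e_1\wedge e_2,\ e_3),\qquad X_2=(e_1\wedge e_3,\ e_4).
\]
All products $X_iX_j$ vanish, so $G=I+\RR X_1+\RR X_2$ is a group of isometries of constant displacement. It acts properly, because the coefficients of $e_4$ and $e_3$ in $(\alpha X_1+\beta X_2)(q)$ are $\beta$ and $\alpha-\beta\langle e_1,q\rangle$. Here $\frg_1=\RR X_1$ and $D_1\neq0$. Since $s=3$, Theorem \ref{thm_depth} shows that $G$ is not a Wolf group. So the quotient of $\RR^7_3$ by a lattice in $G$ is not homogeneous, although Theorem \ref{thm_smooth} applies to it.
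\end{example}

\end{document}
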